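\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\nc}{{\rm NC}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\lp}{{}^{\perp}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\cox}{cox}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\rk}{rank}

\begin{document}

\title[Reflection subgroups of noncrossing partitions]
{Reflection subgroups of noncrossing partitions in arbitrary Coxeter groups}
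\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that, in any Coxeter group of finite rank, one noncrossing partition
lies below another if and only if it belongs to the reflection subgroup of the
latter. This settles a conjecture of Gobet. We also prove that every
intersection of such subgroups is generated by the reflections which lie below
all the partitions involved.
\end{abstract}

\maketitle

\section{Introduction}
\label{intro}

Let $(W,S)$ be a Coxeter system of finite rank $n$, with set of reflections
$T$, and let $l_T(w)$ be the least number of reflections with product $w$. The
\emph{absolute order} on $W$ is given by $x \preceq y$ if
$l_T(x) + l_T(x^{-1}y) = l_T(y)$. Fix a Coxeter element $c$, meaning a product
of the elements of $S$ in some order. The elements of the interval
$\nc = [1,c]$ are the \emph{noncrossing partitions} of $(W,c)$. To each
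$x \in \nc$ we attach the set
\[ T(x) = \{ t \in T : t \preceq x \}, \]
the subgroup $P(x)$ generated by $T(x)$, and the convex cone $C(x)$ spanned by
the positive roots of the reflections in $T(x)$.

The poset $\nc$ underlies the dual approach to Artin groups; see
\cite{Be, PS, DPS} and the recent preprint \cite{Top}. When $W$ is finite, its
order relation can be read off from linear algebra. A theorem of Brady and Watt
\cite{BW1} shows that for $x, y \in \nc$ one has $x \preceq y$ if and only if
the moved space of $x$ lies in that of $y$. The groups $P(x)$ are then
parabolic, and inclusion among them describes the order as well. When $W$ is
infinite, the order is not given by inclusion of moved spaces, $P(x)$ need not
be parabolic, and $P(x)$ may contain reflections which are not in $T(x)$. Gobet
\cite[Conjecture 6.3]{Go} conjectured that $x \mapsto T(x)$ and
$x \mapsto P(x)$ are nevertheless isomorphisms of posets onto their images. His
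conjecture is the equivalence of the first three conditions in our main result.

\begin{theorem}
\label{thm:main}
For every Coxeter system of finite rank, every Coxeter element and all
$x, y \in \nc$, the following are equivalent:
\begin{enumerate}
\item[(i)] $x \preceq y$;
\item[(ii)] $T(x) \subseteq T(y)$;
\item[(iii)] $P(x) \subseteq P(y)$;
\item[(iv)] $x \in P(y)$;
\item[(v)] $C(x) \subseteq C(y)$.
\end{enumerate}
\end{theorem}

An intersection of reflection subgroups is in general not generated by
reflections, although an intersection of parabolic subgroups is parabolic
\cite{So}. Our second result determines all intersections of the groups $P(x)$.

\begin{theorem}
\label{thm:cap}
For every nonempty subset $X$ of $\nc$, the group $\bigcap_{x \in X} P(x)$ is
generated by $\bigcap_{x \in X} T(x)$.
\end{theorem}

The two theorems together imply that $\nc$ is a lattice if and only if the
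groups $P(x)$ are closed under intersection (Corollary \ref{cor:meet}).

Gobet \cite{Go} proved that the maps $T$ and $P$ are injective in general, and
he proved his conjecture in rank three. He also showed that the linear span of
$C(x)$, which he calls the absolute moved space of $x$, determines $x$ but does
not determine the order \cite[Example 4.2]{Go}. Thus the cones in (v) cannot be
replaced by their spans. For Weyl groups of symmetrizable Kac--Moody algebras,
the equivalence of (i) and (ii) follows from the description of $\nc$ by
subcategories of modules over a hereditary algebra, due to Ingalls and Thomas
\cite{IT}, Igusa and Schiffler \cite{IS} and Hubery and Krause \cite{HK}. To our
knowledge, criterion (iv) and Theorem \ref{thm:cap} are new for these groups
too, once $W$ is infinite.

Section \ref{pre} collects the known results which we use. In Section
\ref{cones} we work in the Weyl group of a quiver and attach to each element a
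family of displacement vectors, which turn membership in a subgroup into
membership in a cone. In Section \ref{unfold} we embed an arbitrary $W$ in the
Weyl group of a quiver. Such unfoldings go back to Lusztig \cite{Lu} (see also
\cite{Dy2, EH}), and we use the version with fusion categories due to Heng
\cite{He}. The main step is to return from the quiver to $W$. We order the
inversions of an element by a slope, as in Dyer's construction of reflection
orderings \cite{Dy}, and select the first one which occurs in a given
subcategory (Lemma \ref{lem:key}). For finite $W$, the first reflection of such
an ordering is used in \cite{ABW} to build rising chains in $\nc$. The theorems
and two corollaries are deduced in Section \ref{proofs}.

\section{Preliminaries}
\label{pre}

\noindent
{\bf Coxeter groups.}
Our reference is \cite{BB}. Write $S = \{s_1,\dots,s_n\}$ so that
$c = s_1 \cdots s_n$. Let $m_{ij}$ be the order of $s_i s_j$ and let $l_S$ be
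the usual length function. The group $W$ acts faithfully on a real vector space
$V$ with basis $\alpha_1,\dots,\alpha_n$ by
\[ s_i(\alpha_j) = \alpha_j + 2\cos(\pi/m_{ij})\, \alpha_i . \]
The positive root of $t \in T$ is denoted by $\alpha_t$. If
$s_{i_1} \cdots s_{i_p}$ is a reduced word for $w$, then the roots
$s_{i_1} \cdots s_{i_{j-1}}(\alpha_{i_j})$ are positive and pairwise
non-proportional. Their reflections are exactly the $t \in T$ with
$l_S(tw) < l_S(w)$, which we call the \emph{inversions} of $w$.

Since $T$ is closed under conjugation, the product of any subword of a shortest
factorization of $y$ into reflections lies below $y$. In particular
$y \in P(y)$. A \emph{Hurwitz move} replaces two consecutive factors $(t,t')$ of
a factorization by $(tt't,\,t)$ or by $(t',\,t'tt')$.

\begin{lemma}[{\cite[Theorem 1.4]{IS}}; see also \cite{BDSW}]
\label{lem:hurwitz}
We have $l_T(c) = n$, and every factorization of $c$ into $n$ reflections is
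obtained from $(s_1,\dots,s_n)$ by Hurwitz moves.
\end{lemma}

\medskip
\noindent
{\bf Quivers.}
Let $Q$ be a finite quiver without oriented cycles and let $\cH$ be the category
of its finite-dimensional complex representations. We write $\Ext$ for $\Ext^1$;
the higher extension groups vanish. Let $K$ be the free abelian group on the
vertices of $Q$, whose basis vectors are the \emph{simple roots}, and let
$K_\RR = K \otimes \RR$. A vector $a \in K_\RR$ is \emph{positive} if it is
nonzero with nonnegative coordinates, and \emph{negative} if $-a$ is positive.
The dimension vector $[M] \in K$ of $M \in \cH$ is also called its \emph{class}.
The Euler form and its symmetrization are the bilinear forms with
\[ \langle [M],[M'] \rangle = \dim \Hom(M,M') - \dim \Ext(M,M'), \qquad
   (a,b) = \langle a,b \rangle + \langle b,a \rangle . \]
If $(b,b) = 2$ we put $\sigma_b(a) = a - (a,b)\,b$. The \emph{Weyl group} $W_Q$
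is generated by the reflections $\sigma_e$ in the simple roots. By a \emph{root}
of $Q$ we mean a root, real or imaginary, of the associated Kac--Moody algebra.

\begin{lemma}[\cite{Ka1, Ka2}]
\label{lem:kac}
\leavevmode
\begin{enumerate}
\item[(i)] The $\sigma_e$ are Coxeter generators of $W_Q$. For distinct simple
roots $e, e'$ the order of $\sigma_e \sigma_{e'}$ is $2$, $3$ or $\infty$
according as $(e,e')$ is $0$, $-1$ or at most $-2$. The element $g \sigma_e$ is
shorter than $g$ if and only if $g(e)$ is negative.
\item[(ii)] Every root is positive or negative, $W_Q$ permutes the roots, and
$\sigma_e$ permutes the positive roots other than $e$.
\item[(iii)] The class $a$ of an indecomposable representation is a root. If
$(a,a) = 2$, then $a$ lies in the $W_Q$-orbit of a simple root.
\end{enumerate}
\end{lemma}

A full additive subcategory $\cD$ of $\cH$ is \emph{wide} if it is closed under
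kernels, cokernels and extensions. It is then an abelian category in which every
object has a composition series. Its simple objects have endomorphism ring
$\CC$, so their classes are roots, and there are no nonzero maps between
non-isomorphic ones. Let $\cone(\cD)$ and $\spn(\cD)$ be the convex cone and the
subspace of $K_\RR$ spanned by the classes of the objects of $\cD$.

For a collection $\cA$ of objects, $\cA^\perp$ consists of all $M$ such that
$\Hom(A,M)$ and $\Ext(A,M)$ vanish for every $A \in \cA$. The subcategory
$\lp\cA$ is defined with $A$ and $M$ interchanged. Both are wide.

An object $X$ is \emph{exceptional} if $\Hom(X,X) = \CC$ and $\Ext(X,X) = 0$. An
\emph{exceptional sequence} is a sequence $(X_1,\dots,X_r)$ of exceptional
objects with $X_i \in X_j^\perp$ for $i < j$. The Euler form is unitriangular on
the classes $[X_i]$, which are therefore linearly independent. The smallest wide
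subcategory containing such a sequence is called an \emph{exceptional
subcategory} of \emph{rank} $r$.

\begin{lemma}[\cite{GL, Sc, CB}]
\label{lem:perp}
\leavevmode
\begin{enumerate}
\item[(i)] An exceptional subcategory of rank $r$ is equivalent to the category
of representations of a quiver with $r$ vertices and no oriented cycles. In
particular its simple objects, suitably ordered, form an exceptional sequence
which generates it.
\item[(ii)] If $\cA \subseteq \cB$ are exceptional subcategories, then
$\cA' = \cB \cap \lp\cA$ is exceptional of rank $\rk \cB - \rk \cA$. Moreover
$\cA = \cB \cap \cA'^\perp$, and $\cA$ and $\cA'$ together generate $\cB$.
\end{enumerate}
\end{lemma}

Taking $\cB = \cH$ in (ii), we see that every exceptional subcategory has the
form $Y^\perp$ for a single object $Y$. If $\cA$ is generated by the exceptional
sequence $(X_1,\dots,X_r)$, we put
$\cox(\cA) = \sigma_{[X_1]} \cdots \sigma_{[X_r]}$.

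\begin{theorem}[\cite{IS, HK}]
\label{thm:ist}
The element $\cox(\cA)$ depends only on $\cA$, and its reflection length in
$W_Q$ is $\rk \cA$. The map $\cox$ is an isomorphism from the poset of
exceptional subcategories, ordered by inclusion, onto the interval $[1,c_Q]$ in
the absolute order of $W_Q$, where $c_Q = \cox(\cH)$.
\end{theorem}

In the situation of Lemma \ref{lem:perp} (ii), concatenating generating
sequences of $\cA$ and $\cA'$ gives
\begin{equation}
\label{eq:cox}
\cox(\cB) = \cox(\cA) \, \cox(\cB \cap \lp\cA).
\end{equation}

\medskip
\noindent
{\bf Fusion categories.}
For each integer $m \ge 3$ there is a fusion category $\cC_m$ over $\CC$ with
commutative Grothendieck ring, all of whose simple objects are self-dual, which
has a simple object $\Pi_m$ of Frobenius--Perron dimension $2\cos(\pi/m)$. One
may take the Verlinde category of $\mathfrak{sl}_2$ at level $m-2$; see
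\cite[Section 8.18]{EGNO}. Let $\cC$ be the Deligne product of the $\cC_m$ for
the finite values $m \ge 3$ taken by the $m_{ij}$. If there are none, $\cC$ is
the category of vector spaces.

The Grothendieck ring $R$ of $\cC$ is commutative. The set $\Lambda$ of simple
objects is a basis of $R$ with nonnegative structure constants, and we put
$N = |\Lambda|$. Frobenius--Perron dimension is a ring homomorphism
$d : R \to \RR$ which is positive on $\Lambda$. Let $[\ ,\ ]$ be the scalar
product on $R$ for which $\Lambda$ is orthonormal. Self-duality gives
\begin{equation}
\label{eq:adj}
[rp,\,q] = [p,\,rq] \qquad (p,q,r \in R).
\end{equation}

\section{Displacement vectors and cones}
\label{cones}

In this section $Q$ is any finite quiver without oriented cycles. Extend
$(\ ,\ )$ to $\widehat K = K_\RR \oplus K_\RR^*$ by setting $(f,a) = f(a)$ and
$(f,f') = 0$ for $a \in K_\RR$ and $f,f' \in K_\RR^*$. The formula for
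$\sigma_b$ then defines a reflection of $\widehat K$. If $(b,b) = (b',b') = 2$
and $(b,b')$ is $0$ or $-1$, then $b$ and $b'$ span a positive definite plane,
so $\sigma_b \sigma_{b'}$ has order $2$ or $3$, respectively, on $\widehat K$.
By Lemma \ref{lem:kac} (i), the action of $W_Q$ extends to an action on
$\widehat K$ by isometries. Every reflection $\sigma_b \in W_Q$ acts there by
the same formula.

\begin{definition}
The \emph{displacement} of $f \in K_\RR^*$ under $g \in W_Q$ is the vector
$\delta_g(f) = f - g(f)$. We call $f$ \emph{positive} if it takes positive
values on all simple roots.
\end{definition}

If $g = \sigma_{b_1} \cdots \sigma_{b_r}$ is a product of reflections of $W_Q$,
then a telescoping sum gives
\begin{equation}
\label{eq:delta}
\delta_g(f) = \sum_{j=1}^r f(b_j) \,
\sigma_{b_1} \cdots \sigma_{b_{j-1}} (b_j).
\end{equation}
In particular $\delta_g$ is a linear map from $K_\RR^*$ to $K_\RR$. For an
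exceptional subcategory $\cA$, let $W(\cA)$ be the subgroup of $W_Q$ generated
by the reflections in the classes of the simple objects of $\cA$.

\begin{lemma}
\label{lem:disp}
Let $\cA$ be an exceptional subcategory and let $f$ be positive.
\begin{enumerate}
\item[(i)] If $g \in W(\cA)$, then $\delta_g(f) \in \cone(\cA)$, and
$\delta_g(f) \ne 0$ unless $g = 1$.
\item[(ii)] If $\cA' \subseteq \cA$ is exceptional, then
$\cox(\cA') \in W(\cA)$.
\item[(iii)] If $g = \cox(\cA)$, then $\delta_g$ has image $\spn(\cA)$, and the
class of every simple object of $\cA$ has a positive coefficient in
$\delta_g(f)$.
\item[(iv)] If $g = \cox(\cA)$ and $a \in K_\RR$, then $a - g(a)$ is the unique
vector $a' \in \spn(\cA)$ such that $\langle b,a' \rangle = (b,a)$ for all
$b \in \spn(\cA)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Q'$ be the quiver of $\cA$, and identify its simple roots with the classes
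of the simple objects of $\cA$. The Euler forms of $Q'$ and $Q$ agree on these
classes. By the remark on Coxeter relations made above, there is a homomorphism
from $W_{Q'}$ onto $W(\cA)$ which matches the generators and is compatible with
the actions on $\spn(\cA)$.

For (i), lift $g$ to $W_{Q'}$ and apply (\ref{eq:delta}) to a reduced word for
the lift. The vectors $\sigma_{b_1} \cdots \sigma_{b_{j-1}}(b_j)$ are then
positive roots of $Q'$, and the coefficients $f(b_j)$ are positive.

Part (ii) follows from Lemma \ref{lem:kac} (iii) for $Q'$, which shows that
$\sigma_{[X]} \in W(\cA)$ for every exceptional object $X$ of $\cA$.

Now let $b_1,\dots,b_r$ be the classes of the simple objects of $\cA$, ordered
as an exceptional sequence, and let $g = \sigma_{b_1} \cdots \sigma_{b_r}$. The
vector $\sigma_{b_1} \cdots \sigma_{b_{j-1}}(b_j)$ is the sum of $b_j$ and a
nonnegative combination of $b_1,\dots,b_{j-1}$. Since the $b_j$ are linearly
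independent, (iii) follows from (\ref{eq:delta}).

For (iv), note first that $a - g(a) \in \spn(\cA)$. Put
$a_j = \sigma_{b_{j+1}} \cdots \sigma_{b_r}(a)$. As
$\langle b_j,b_j \rangle = 1$ and $\langle b_k,b_i \rangle = 0$ for $i < k$, we
have
\[ \langle b_j, g(a) \rangle = \langle b_j, \sigma_{b_j}(a_j) \rangle
   = - \langle a_j, b_j \rangle = - \langle a, b_j \rangle . \]
Hence $\langle b_j, a - g(a) \rangle = (b_j,a)$ for all $j$. Uniqueness holds
because the Euler form is nondegenerate on $\spn(\cA)$.
\end{proof}

\begin{lemma}
\label{lem:cones}
Let $\cA_1,\dots,\cA_k$ be exceptional subcategories with intersection $\cD$. If
$a \in K$ lies in each $\cone(\cA_i)$, then a positive multiple of $a$ is the
class of an object of $\cD$. Moreover $\bigcap_i \cone(\cA_i) = \cone(\cD)$.
\end{lemma}

\begin{proof}
After replacing $a$ by a positive multiple, we may assume that for each $i$ it
is the class of a direct sum of simple objects of $\cA_i$. Write
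$\cA_i = Y_i^\perp$. The dimensions of $\Hom(Y_i,M)$ and $\Ext(Y_i,M)$ are upper
semicontinuous in $M$. Hence the objects of $\cA_i$ form a nonempty Zariski open
subset of the affine space of representations of class $a$, and these $k$
subsets have a common point. The last claim follows because
$\bigcap_i \cone(\cA_i)$ is a rational polyhedral cone.
\end{proof}

\begin{proposition}
\label{prop:member}
If $\cA$ and $\cB$ are exceptional subcategories and $\cox(\cA) \in W(\cB)$,
then $\cA \subseteq \cB$.
\end{proposition}

\begin{proof}
Let $g = \cox(\cA)$. By Lemma \ref{lem:disp} (i), $\delta_g(f) \in \cone(\cB)$
for every positive $f$. The positive functionals span $K_\RR^*$, so part (iii)
of that lemma gives $\spn(\cA) \subseteq \spn(\cB)$. Now take $f$ positive and
integral. By Lemma \ref{lem:cones}, a positive multiple of $\delta_g(f)$ is the
class of some $M \in \cA \cap \cB$. By Lemma \ref{lem:disp} (iii), every simple
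object of $\cA$ is a composition factor of $M$ in $\cA$.

It therefore suffices to show that if $0 \to M' \to M \to M'' \to 0$ is exact in
$\cA$ and $M \in \cB$, then $M', M'' \in \cB$. The argument is the one familiar
from King's stability \cite{Ki}. Write $\cB = Y^\perp$. The long exact sequence
gives $\Hom(Y,M') = 0$ and $\Ext(Y,M'') = 0$. The functional
$\langle [Y], \cdot \, \rangle$ vanishes on $\spn(\cB)$, hence on $[M']$ and
$[M'']$. So $\Ext(Y,M')$ and $\Hom(Y,M'')$ vanish as well.
\end{proof}

\section{Unfolding and stable subcategories}
\label{unfold}

We return to $(W,c)$ and the fusion category $\cC$ of Section \ref{pre}. For
$i \ne j$ let $\Pi_{ij}$ be the zero object if $m_{ij} = 2$, the object $\Pi_m$
if $3 \le m_{ij} = m < \infty$, and the sum of two copies of the unit object if
$m_{ij} = \infty$. Its class $\pi_{ij} \in R$ satisfies
$d(\pi_{ij}) = 2\cos(\pi/m_{ij})$.

Following Heng \cite{He}, consider the category whose objects are families
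$M = (M_1,\dots,M_n)$ of objects of $\cC$, together with morphisms
$\Pi_{ij} \otimes M_i \to M_j$ for $i < j$. Decomposing each $M_i$ into isotypic
components identifies it with the category $\cH$ of representations of a quiver
$Q$. The vertices of $Q$ are the pairs $(i,L)$ with $1 \le i \le n$ and
$L \in \Lambda$. For $i < j$ there are $[\pi_{ij}L,\,L']$ arrows from $(i,L)$ to
$(j,L')$, and there are no other arrows. From now on $Q$ denotes this quiver.

We identify $K$ with the free $R$-module on $e_1,\dots,e_n$, so that the simple
roots are the vectors $Le_i$. For $a = \sum a_i e_i$ and $b = \sum b_i e_i$ we
have
\[ \langle a,b \rangle = \sum_i \, [a_i,b_i] - \sum_{i<j} \, [\pi_{ij}a_i,b_j]. \]
By (\ref{eq:adj}) it follows that
\begin{equation}
\label{eq:euler}
\langle ra,b \rangle = \langle a,rb \rangle \qquad (r \in R).
\end{equation}
The map $d : K \to V$ defined by $d(a) = \sum d(a_i)\,\alpha_i$ takes positive
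vectors to positive vectors, and $d(ra) = d(r)\,d(a)$.

For fixed $i$ the $N$ simple roots $Le_i$ are pairwise orthogonal. The product
$\tilde s_i$ of their reflections is the $R$-linear map
\[ \tilde s_i(a) = a - \Big( 2a_i - \sum_{j \ne i} \pi_{ij} a_j \Big) e_i , \]
and $c_Q = \tilde s_1 \cdots \tilde s_n$.

\begin{example}
If $W$ is dihedral of order $2m$ with $3 \le m < \infty$, then $N = m-1$ and $Q$
is the disjoint union of two alternating paths with $m-1$ vertices each. The
Coxeter number of either path is $m$, in agreement with the order of $c$.
\end{example}

The following lemma is a form of the unfolding of \cite{Lu, Dy2, EH}. We include
a proof because we need to know the image.

\begin{lemma}
\label{lem:phi}
There is an isomorphism $\varphi$ from $W$ onto the group of $R$-linear elements
of $W_Q$ with $\varphi(s_i) = \tilde s_i$. It satisfies
$d \circ \varphi(w) = w \circ d$.
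\end{lemma}

\begin{proof}
Let $g \ne 1$ be an $R$-linear element of $W_Q$. Then $g(Le_i) = L\,g(e_i)$ is
negative for some $i$ and $L$. The root $g(e_i)$ cannot be positive, so it is
negative, and hence so is $g(L'e_i)$ for every $L' \in \Lambda$. By Lemma
\ref{lem:kac} (i), $g \tilde s_i$ is shorter than $g$. It follows by induction
that the $\tilde s_i$ generate the group of $R$-linear elements.

Applying $d$ to matrix entries gives a homomorphism from this group to $GL(V)$
which sends $\tilde s_i$ to $s_i$. Its image is $W$. It is injective, since the
image of the element $g$ above sends $\alpha_i$ to a negative vector. We let
$\varphi$ be its inverse.
\end{proof}

For $t \in T$ the element $\varphi(t)$ is a product of $N$ reflections. So
$\varphi(w)$ has reflection length at most $N l_T(w)$ for all $w \in W$.
Equality holds for $w = c$ and hence, by the triangle inequality, for every
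$w \in \nc$. It follows that $\varphi$ is an order-preserving map from $\nc$ to
$[1,c_Q]$. By Theorem \ref{thm:ist}, each $w \in \nc$ determines an exceptional
subcategory $\cA(w)$ with
\[ \cox(\cA(w)) = \varphi(w), \qquad \rk \cA(w) = N l_T(w), \]
and the map $w \mapsto \cA(w)$ is injective and order-preserving. We shall
determine its image and show that its inverse preserves the order too.

The category $\cC$ acts on $\cH$ on the right by
$M \otimes L = (M_1 \otimes L,\dots,M_n \otimes L)$, and
$[M \otimes L] = L\,[M]$. As in any module category, tensoring with the dual of
$L$ is adjoint to tensoring with $L$. Each $L \in \Lambda$ is self-dual, so
\begin{equation}
\label{eq:hom}
\Hom(M \otimes L, M') \cong \Hom(M, M' \otimes L).
\end{equation}
By (\ref{eq:euler}), the corresponding $\Ext$ groups also have equal dimension.

\begin{definition}
A wide subcategory $\cD$ of $\cH$ is \emph{stable} if $M \otimes L \in \cD$ for
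all $M \in \cD$ and $L \in \Lambda$.
\end{definition}

Intersections of stable subcategories are stable. By (\ref{eq:hom}) and the
remark after it, $\cD^\perp$ and $\lp\cD$ are stable whenever $\cD$ is.

\begin{lemma}
\label{lem:stable}
The subcategory $\cA(w)$ is stable for every $w \in \nc$.
\end{lemma}

\begin{proof}
Suppose that $u \preceq v$ in $\nc$ and put $u' = u^{-1}v$. By (\ref{eq:cox})
and Lemma \ref{lem:perp} (ii),
\begin{gather*}
\cA(u') = \cA(v) \cap \lp\cA(u), \qquad \cA(u) = \cA(v) \cap \cA(u')^\perp, \\
\cA(v) = \big( \lp\cA(u) \cap \lp\cA(u') \big)^\perp .
\end{gather*}
Hence if two of $\cA(u)$, $\cA(u')$ and $\cA(v)$ are stable, so is the third.

Each $\cA(s_i)$ is stable, since it consists of the objects $M$ with $M_j = 0$
for $j \ne i$. Let $t,t'$ be consecutive factors in a shortest factorization of
$c$, and suppose that $\cA(t)$ and $\cA(t')$ are stable. Then $\cA(tt')$ is
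stable, and therefore so are $\cA(tt't)$ and $\cA(t'tt')$. By Lemma
\ref{lem:hurwitz}, $\cA(t)$ is stable for every $t \in T(c)$. The claim follows
by induction on $l_T(w)$.
\end{proof}

The next lemma produces reflections of $W$ from a stable subcategory. It is
essential for Theorem \ref{thm:cap} that the subcategory is not assumed to be
exceptional.

\begin{lemma}
\label{lem:key}
Let $\cD$ be a stable wide subcategory and let $w \ne 1$ be an element of $W$.
Suppose that $\delta_{\varphi(w)}(f) \in \cone(\cD)$ for some positive $f$. Then
there are an inversion $t$ of $w$ and a stable exceptional subcategory
$\cE \subseteq \cD$ with $\cox(\cE) = \varphi(t)$. Moreover $\cE$ is semisimple,
and its simple objects have classes $Lb$ for $L \in \Lambda$, where
$d(b) = \alpha_t$.
\end{lemma}

\begin{proof}
Put $g = \varphi(w)$ and choose a reduced word $s_{i_1} \cdots s_{i_p}$ for $w$.
Let
\[ u_j = s_{i_1} \cdots s_{i_{j-1}}, \qquad b_j = \varphi(u_j)(e_{i_j}),
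   \qquad \beta_j = d(b_j) = u_j(\alpha_{i_j}). \]
Thus $\beta_1,\dots,\beta_p$ are the positive roots of the inversions of $w$.
Since $\varphi(u_j)$ is an $R$-linear isometry, we have
$(Lb_j,L'b_j) = 2\,[L,L']$ for $L, L' \in \Lambda$.

We first observe that a positive root $a$ of $Q$ with $g^{-1}(a)$ negative is
one of the $Lb_j$. Indeed, replace each letter $s_i$ of the word by the $N$
commuting factors of $\tilde s_i$, and apply these reflections to $a$ in order.
By Lemma \ref{lem:kac} (ii), when the sign first changes the current root is the
simple root $Le_{i_j}$ of the reflection being applied. The other factors of
$\tilde s_{i_j}$ fix this root, so $a = \varphi(u_j)(Le_{i_j}) = Lb_j$.

Choose linear functionals $h$ and $h'$ on $V$ which are positive on
$\alpha_1,\dots,\alpha_n$, and define the \emph{slope} of a positive vector
$a \in K$ to be
\[ \mu(a) = \frac{h'\big(w^{-1} d(a)\big)}{h\big(d(a)\big)} . \]
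Then $\mu(La) = \mu(a)$ for $L \in \Lambda$. As $w^{-1} d(a) = d(g^{-1}a)$, a
positive root $a$ has negative slope if and only if $g^{-1}(a)$ is negative. The
vectors $\beta_j/h(\beta_j)$ are distinct, so for generic $h'$ the numbers
$\mu(b_1),\dots,\mu(b_p)$ are distinct. We fix such an $h'$.

By hypothesis, $\delta_g(f)$ is a nonnegative combination of classes of simple
objects of $\cD$. The vector $g^{-1} \delta_g(f) = -\delta_{g^{-1}}(f)$ is
negative, by Lemma \ref{lem:disp} (i) applied to $\cH$. Hence some simple object
of $\cD$ has negative slope. Only the finitely many numbers $\mu(b_j)$ can occur
as negative slopes of simple objects, so there is a least one, say $\mu(b)$ with
$b = b_j$. Let $\Sigma$ be the set of isomorphism classes of simple objects of
$\cD$ of slope $\mu(b)$. Every element of $\Sigma$ has class $Lb$ for some
$L \in \Lambda$.

Let $Z \in \Sigma$ have class $Lb$, and let $L' \in \Lambda$. The object
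$Z \otimes L'$ belongs to $\cD$ and has slope $\mu(b)$. This slope is a weighted
mean, with positive weights, of the slopes of its composition factors in $\cD$,
none of which is less than $\mu(b)$. Hence all these composition factors belong
to $\Sigma$.

Given $L'' \in \Lambda$, we can choose $L'$ so that $L''$ occurs in $L'L$,
because $[L'L,L''] = [L',L''L]$ and $L''L \ne 0$. The vectors in $\Lambda b$ are
linearly independent and $[Z \otimes L'] = L'Lb$. It follows that some element
of $\Sigma$ has class $L''b$.

For distinct $Z, Z' \in \Sigma$ there are no nonzero maps in either direction,
so
\[ ([Z],[Z']) = - \dim \Ext(Z,Z') - \dim \Ext(Z',Z) \le 0. \]
Since $(Lb,L'b) = 2\,[L,L']$, the classes $[Z]$ and $[Z']$ are distinct and both
$\Ext$ groups vanish. Each $Z \in \Sigma$ has endomorphism ring $\CC$ and
$\langle [Z],[Z] \rangle = 1$, so it is exceptional. Thus $\Sigma$ has exactly
one element of class $Lb$ for each $L \in \Lambda$, and it forms an exceptional
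sequence in any order. The subcategory $\cE$ which it generates is semisimple,
and it is stable by what we showed about $Z \otimes L'$. Finally,
\[ \cox(\cE) = \prod_{L \in \Lambda} \sigma_{Lb}
   = \varphi(u_j) \, \tilde s_{i_j} \, \varphi(u_j)^{-1} = \varphi(t), \]
where $t = u_j s_{i_j} u_j^{-1}$ is the inversion of $w$ with root
$\beta_j = d(b)$.
\end{proof}

\begin{theorem}
\label{thm:iso}
The map $w \mapsto \cA(w)$ is an isomorphism from $\nc$ onto the poset of stable
exceptional subcategories of $\cH$.
\end{theorem}

\begin{proof}
Let $\cA$ be a stable exceptional subcategory and put $g = \cox(\cA)$. The
subspace $\spn(\cA)$ is invariant under $R$. For $r \in R$, $a \in K_\RR$ and
$b \in \spn(\cA)$, Lemma \ref{lem:disp} (iv) and (\ref{eq:euler}) give
\[ \langle b, r(a - g(a)) \rangle = \langle rb, a - g(a) \rangle
   = (rb,a) = (b,ra). \]
By the uniqueness in that lemma, $r(a - g(a)) = ra - g(ra)$. So $g$ is
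$R$-linear, and $g = \varphi(w)$ for some $w \in W$ by Lemma \ref{lem:phi}.

We claim that $N l_T(w) \le \rk \cA$, and we prove this by induction on the
rank. If $\cA \ne 0$, then $w \ne 1$, and Lemma \ref{lem:disp} (i) allows us to
apply Lemma \ref{lem:key} with $\cD = \cA$. This gives a reflection $t$ and a
stable exceptional subcategory $\cE \subseteq \cA$ of rank $N$ with
$\cox(\cE) = \varphi(t)$. The subcategory $\cA \cap \lp\cE$ is stable and
exceptional of rank $\rk \cA - N$, and $\cox(\cA \cap \lp\cE) = \varphi(tw)$ by
(\ref{eq:cox}). The claim follows from the induction hypothesis.

The claim also applies to $\lp\cA$, for which
$\cox(\lp\cA) = \varphi(w^{-1}c)$. We obtain
$l_T(w) + l_T(w^{-1}c) \le n$. Hence $w \in \nc$ and $\cA = \cA(w)$. Together
with Lemma \ref{lem:stable}, this identifies the image of our map.

Finally, suppose that $\cA(x) \subseteq \cA(y)$. Then $\cA(y) \cap \lp\cA(x)$ is
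stable and exceptional of rank $N(l_T(y) - l_T(x))$, and $\cox$ sends it to
$\varphi(x^{-1}y)$. The claim gives $l_T(x^{-1}y) \le l_T(y) - l_T(x)$, which
means that $x \preceq y$.
\end{proof}

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:cap}}
\label{proofs}

If $y \in \nc$ and $t \in T(y)$, then $\cA(t) \subseteq \cA(y)$, and so
$\varphi(t) \in W(\cA(y))$ by Lemma \ref{lem:disp} (ii). Therefore
\begin{equation}
\label{eq:sub}
\varphi(P(y)) \subseteq W(\cA(y)).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The implications (i) $\Rightarrow$ (ii) $\Rightarrow$ (iii) $\Rightarrow$ (iv)
and (ii) $\Rightarrow$ (v) are immediate.

Assume (iv). By (\ref{eq:sub}) we have
$\cox(\cA(x)) = \varphi(x) \in W(\cA(y))$. Proposition \ref{prop:member} gives
$\cA(x) \subseteq \cA(y)$, and Theorem \ref{thm:iso} gives (i).

It remains to deduce (ii) from (v). For $t \in T(c)$, apply Lemma \ref{lem:key}
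with $\cD = \cA(t)$ and $w = t$. The resulting subcategory $\cE$ has the same
rank as $\cA(t)$, so the two coincide by Lemma \ref{lem:perp} (ii), and the
resulting inversion is $t$ itself. Thus $\cA(t)$ is semisimple, and its simple
objects have classes $Lb_t$ for $L \in \Lambda$, where $d(b_t) = \alpha_t$.

Let $\rho = \sum_L d(L)\,L \in R \otimes \RR$. By (\ref{eq:adj}) we have
$[r\rho,L] = [\rho,rL] = d(r)\,d(L)$ for $r \in R$, so $r\rho = d(r)\,\rho$.
Hence the linear map $\iota : V \to K_\RR$ with $\iota(\alpha_i) = \rho\,e_i$
satisfies $\iota(d(a)) = \rho\,a$ for all $a \in K$. In particular
\begin{equation}
\label{eq:iota}
\iota(\alpha_t) = \sum_{L \in \Lambda} d(L) \, L b_t \ \in \ \cone(\cA(t))
\qquad (t \in T(c)).
\end{equation}
It follows that $\iota(C(y)) \subseteq \cone(\cA(y))$.

Now assume (v) and let $t \in T(x)$. Then $\alpha_t \in C(y)$, so Lemma
\ref{lem:cones} shows that $\iota(\alpha_t)$ lies in
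$\cone(\cA(t) \cap \cA(y))$. All coefficients in (\ref{eq:iota}) are positive.
Hence every simple object of $\cA(t)$ is a direct summand of an object of
$\cA(t) \cap \cA(y)$, and so belongs to $\cA(y)$. Thus
$\cA(t) \subseteq \cA(y)$, and $t \preceq y$ by Theorem \ref{thm:iso}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cap}]
Let $G = \bigcap_{x \in X} P(x)$ and $U = \bigcap_{x \in X} T(x)$, so that
$U \subseteq G$. We show that every element $w \ne 1$ of $G$ has an inversion
$t$ in $U$. Then $tw$ is a shorter element of $G$, and the theorem follows by
induction on $l_S(w)$.

Suppose first that $X$ is finite. The subcategory
$\cD = \bigcap_{x \in X} \cA(x)$ is wide and stable. Let $f$ be positive. By
(\ref{eq:sub}) and Lemma \ref{lem:disp} (i), the vector
$\delta_{\varphi(w)}(f)$ lies in $\cone(\cA(x))$ for each $x \in X$. By Lemma
\ref{lem:cones} it lies in $\cone(\cD)$. Lemma \ref{lem:key} now provides an
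inversion $t$ of $w$ and a stable exceptional subcategory $\cE \subseteq \cD$
with $\cox(\cE) = \varphi(t)$. By Theorem \ref{thm:iso} we have $t \in \nc$,
$\cE = \cA(t)$ and $t \preceq x$ for all $x \in X$.

Now let $X$ be arbitrary, and suppose that no inversion of $w$ lies in $U$. For
each inversion $t$ choose $x_t \in X$ with $t \notin T(x_t)$. There are finitely
many $x_t$, and they contradict the case just treated.
\end{proof}

Our first corollary expresses the lattice property of $\nc$ in terms of
subgroups of $W$.

\begin{corollary}
\label{cor:meet}
Let $x,y,z \in \nc$. Then $z$ is the meet of $x$ and $y$ if and only if
$P(x) \cap P(y) = P(z)$. In particular $\nc$ is a lattice if and only if the
family of groups $P(x)$ is closed under intersection.
\end{corollary}

\begin{proof}
If $z$ is the meet, then $T(x) \cap T(y) = T(z)$ and Theorem \ref{thm:cap} gives
$P(x) \cap P(y) = P(z)$. Conversely, suppose that this equality holds. By
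Theorem \ref{thm:main}, an element of $\nc$ lies below both $x$ and $y$ exactly
when it belongs to $P(z)$, that is, when it lies below $z$. The last statement
follows because $\nc$ is bounded and has finite length.
\end{proof}

The second corollary shows that shortest factorizations are detected by pairs of
factors.

\begin{corollary}
\label{cor:pairs}
Let $t_1,\dots,t_k$ be distinct reflections, where $k \ge 2$. They are the first
$k$ factors, in this order, of a shortest factorization of $c$ if and only if
$t_i t_j \preceq c$ for all $i < j$.
\end{corollary}

\begin{proof}
The condition is necessary by the subword property recalled in Section
\ref{pre}. If it holds, then each $t_i$ lies in $\nc$, and
$\cA(t_j) \subseteq \lp\cA(t_i)$ for $i < j$ by (\ref{eq:cox}). Concatenating
generating sequences of $\cA(t_1),\dots,\cA(t_k)$ therefore gives an exceptional
sequence of length $kN$. The subcategory which it generates is
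$\big( \bigcap_i \lp\cA(t_i) \big)^\perp$, so it is stable, and $\cox$ sends it
to $\varphi(t_1 \cdots t_k)$. By Theorem \ref{thm:iso}, the product
$t_1 \cdots t_k$ lies in $\nc$ and has reflection length $k$.
\end{proof}

\end{document}
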